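# Bounded Tree Edit Distance in $\tilde O(n+k^3)$ Time for Trees with Few Large Branches

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *tree edit distance* of two labeled ordered trees is the number of node insertions, deletions and relabelings that separate them. Suppose it is at most $k$. Akmal and Jin [ICALP 2021] computed it in $O(nk^2\log n)$ time and asked whether $\tilde O(n+k^3)$ time is possible, in analogy with the $O(n+k^2)$ bound for strings. The best published bound of this form is $O(n+k^6\log k)$ [Kociumaka and Shahali, ESA 2025].

We achieve $\tilde O(n+k^3)$ time whenever one of the trees has few large branches, with no restriction on depth, degree or labels. More precisely, if one tree has at most $b$ disjoint subtrees with more than $s$ nodes, our deterministic algorithm takes $O((n+bs^3k^3)\log n)$ time. This covers caterpillars, trees with few leaves, and RNA structures with few hairpins. The main step extends the Landau–Vishkin algorithm to process a heavy path of any length with $O(k^3)$ states. We do not settle the question for unrestricted trees.

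## 1 Introduction

Edit distance compares two strings by counting the character changes that turn one into the other. RNA molecules, structured documents and parse trees are hierarchical, and a comparison of such objects should respect the hierarchy. Tai's *tree edit distance* [20] does so by editing nodes in place of characters. Bille's survey [5] describes its applications and variants.

Tai's algorithm takes $O(n^6)$ time on trees with $n$ nodes. Zhang and Shasha [23] reduced this to $O(n^4)$, Klein [13] to $O(n^3\log n)$, and Demaine, Mozes, Rossman and Weimann [10] to $O(n^3)$. With arbitrary edit costs, the problem is equivalent to All-Pairs Shortest Paths [7, 18]. We study unit costs. Here Mao [16] obtained the first truly subcubic algorithm, and Nogler et al. [18] reached $O(n^{2.686})$ time using fast matrix multiplication.

Much better bounds are possible when the distance is at most $k\ll n$. For strings, the work of Ukkonen [22], Myers [17], and Landau and Vishkin [15] led to $O(n+k^2)$ time. For trees with $\lambda$ leaves, Shasha and Zhang [19] obtained $O(\lambda nk^2)$ time. For general trees, Touzet [21] obtained $O(nk^3)$, and Akmal and Jin [2] obtained $O(nk^2\log n)$.

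Akmal and Jin asked for an $\tilde O(n+k^3)$-time algorithm, where $\tilde O$ hides polylogarithmic factors, and suggested suffix trees as a tool. The bounds found since are $\tilde O(n+k^{15})$ [8], $O(n+k^7\log k)$ [9], and $O(n+k^6\log k)$ [14]. All three first shrink the trees to $\mathrm{poly}(k)$ nodes. Approximation algorithms are considerably faster [6, 12], but we consider only exact computation.

### 1.1 Our contribution

We reach the bound proposed by Akmal and Jin for trees with few large branches. Throughout, a *subtree* consists of a node and all of its descendants.

**Theorem 1.** *Let $T_1,T_2$ be labeled rooted ordered trees with at most $n$ nodes each, whose unweighted edit distance is at most $k\le 2n$. Let $b\ge1$ and $1\le s\le k$, and suppose that $T_1$ contains at most $b$ pairwise disjoint subtrees with more than $s$ nodes. Then the distance can be computed deterministically in $O((n+bs^3k^3)\log n)$ time.*

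The time is $\tilde O(n+k^3)$ whenever $b$ and $s$ are polylogarithmic. For these trees it is near-linear up to $k=n^{1/3}$, compared with $k=n^{1/6}$ for [14].

For $s=1$, the parameter $b$ counts the internal nodes whose children are all leaves. This is at most the number of leaves, and in the usual tree representation of an RNA structure it is the number of hairpins.

Caterpillars, which are paths with leaves attached, have $b\le2$ for $s=1$. They are the shape behind the cubic lower bound for decomposition algorithms [10] and the reduction from shortest paths to the weighted problem [7]. We know of no published bound of the form $\tilde O(n+k^c)$ with $c<6$ even for caterpillars.

Theorem 1 is only a partial answer to the question of [2], since $b$ can be of order $n/s$ in a general tree.

### 1.2 High-level Overview

The Landau–Vishkin algorithm keeps one furthest-reaching state for each cost and each diagonal of the dynamic programming (DP) table. We apply this idea while moving up a heavy path of $T_1$.

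As in [2], the processed nodes form a left, a middle and a right part. A state therefore has three offsets, which are the differences between the sizes of these parts in the two trees. Using all three to define a diagonal would give $O(k^4)$ states.

We show that two offsets suffice. A middle node can be reached from either side. If the left side is ahead, we count the middle nodes together with the left ones, and otherwise together with the right ones. This gives two families of $O(k^2)$ diagonals. An optimal alignment may switch between the families many times. Nevertheless, of two states on one diagonal, the later one is always at least as good.

Diagonal jumps with suffix trees were first applied to trees by Shasha and Zhang [19], with one side fixed. Greedy matching of identical subtrees is used in [8], and our use of parentheses and contexts follows [8, 9, 14]. Heavy paths were introduced to this problem by Klein [13]. The new ingredient is the two-sided pruning rule.

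### 1.3 Paper Organization

Section 2 fixes notation and proves two facts about mappings. Section 3 recalls the algorithms we build on. Section 4 proves Theorem 1, and Section 5 lists open problems.

## 2 Preliminaries

All forests are rooted, ordered and labeled, and labels can be compared in constant time. We write $|F|$ for the number of nodes of $F$. Deleting a node $u$ puts its children in its place, and the result is denoted $F-u$. The forest *induced* by a set of nodes is obtained by deleting all other nodes. We write $T(u)$ for the subtree of $u$, and $T^\circ(u)=T(u)-u$.

We also view a forest as a string of labeled parentheses, in which node $u$ opens at position $o(u)$ and closes at position $c(u)$. *Gap* $g$ lies between positions $g$ and $g+1$. For gaps $l\le r$, the *subforest* $F[l,r]$ is induced by the nodes that have both parentheses between $l$ and $r$.

**Definition 2 (Tree edit distance).** A *mapping* between forests $F$ and $G$ is a one-to-one set of node pairs that preserves, in both directions, the relations "is an ancestor of" and "is to the left of". Equivalently, it preserves the order of the parentheses of the mapped nodes. Its *cost* is the number of unmapped nodes in both forests plus the number of pairs with different labels. The distance $\mathsf{ed}(F,G)$ is the minimum cost of a mapping.

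This agrees with the definition by edit operations [20]. Let $\delta(u,u')$ be $0$ if $u$ and $u'$ have the same label, and $1$ otherwise. Let $d(u,u')$ be the edit distance between the forest below $u$ and the forest below $u'$.

**Proposition 3.** *If a mapping of cost $D$ contains $(u,u')$, then $|o(u)-o(u')|+2d(u,u')\le 2D$.*

*Proof.* The mapping spends at least $d(u,u')$ on the forests below $u$ and $u'$. So at most $D-d(u,u')$ nodes outside these forests are unmapped. The mapped parentheses before $o(u)$ correspond bijectively to those before $o(u')$, and each unmapped node has two parentheses. ∎

A *context* is a forest with one distinguished leaf, called the *hole*, which carries a special label. The distance between two contexts is the minimum cost of a mapping that pairs their holes.

The *left neighbor* in a context is the node whose parenthesis immediately precedes the hole, if there is one. It is the previous sibling of the hole if that exists, and the parent otherwise. The *right neighbor* is defined symmetrically.

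The next fact is the analogue of the monotonicity of string edit distance along diagonals.

**Proposition 4.** *The distance between two forests does not increase if we delete the first node in preorder from both. The same holds for the last node in preorder, and for the first or last node in postorder. The distance between two contexts does not increase if we delete both left neighbors, or both right neighbors.*

*Proof.* Let $u,u'$ be the deleted nodes, and fix an optimal mapping. If both nodes are mapped, then they are mapped to each other. For forests, this holds because mappings preserve preorder and postorder. For contexts, $u$ and $u'$ own the mapped parentheses nearest to the holes on the given side.

Discard the pairs containing $u$ or $u'$. If both nodes were mapped, or neither was, the cost does not increase. If exactly one was mapped, its partner becomes unmapped, but we also lose an unmapped node. ∎

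## 3 Review of the Algorithms of Klein and Landau–Vishkin

Klein's algorithm compares $O(|F|\log|F|)$ selected subforests of $F$ with all subforests of $G$, spending constant time on each pair. We use it as a black box on small inputs.

**Lemma 5 (Klein [13]; see also [2, Section 3]).** *Given forests $F$ and $G$, in $O(|F||G|^2\log(|F|+1))$ time one can compute $\mathsf{ed}(F',G')$ for every subforest $G'$ of $G$ and every $F'$ that is either $F$ or the forest below a node of $F$.*

We also use the decomposition behind this lemma. Each internal node selects a child with a largest subtree. The selected edges partition the tree into *heavy paths*.

The Landau–Vishkin algorithm [15] runs in rounds $c=0,\dots,k$. In round $c$ it takes the states reached at cost $c$ and slides each of them over matching characters. It keeps the furthest state on each diagonal and applies one more edit to it. A slide takes one *longest common extension* (LCE) query.

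We preprocess the two trees once, in $O(n\log n)$ time, as follows.

- We give each node an *identifier*, so that two nodes have equal identifiers exactly when their subtrees are identical [1].
- We support constant-time LCE queries, in both directions, on the parenthesis strings and on the preorder and postorder sequences of identifiers [11].
- We support constant-time level ancestor queries [4], and store prefix counts of opening and closing parentheses.

## 4 Improved Algorithm

### 4.1 Useful pairs

Add a new root above each input tree, with the same label in both, and keep the names $T_1,T_2$. The hypotheses of Theorem 1 still hold with $n+1$ in place of $n$. Our goal is now to compute $d$ for the two new roots.

**Definition 6 (Useful pairs and estimates).** A pair $u\in T_1$, $u'\in T_2$ is *useful* if
$$|o(u)-o(u')|+2d(u,u')\le 2k.$$
An *estimate* for $u$ is a procedure that, given $u'$, returns a value $\tilde d(u,u')\ge d(u,u')$, possibly $\infty$, with equality if the pair is useful.

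The pair of roots is useful, so it suffices to build an estimate for the root of $T_1$. Call a node *huge* if its subtree has more than $2k$ nodes. We first deal with all other nodes.

**Lemma 7.** *After $O(n+bsk^3\log n)$ preprocessing time, every node of $T_1$ that is not huge has an estimate running in $O(s^3\log n)$ time.*

*Proof.* In a useful pair, the opening positions differ by at most $2k$ and the subtree sizes differ by at most $k$. We distinguish three cases for a query $(u,u')$.

*Both subtrees have at most $s$ nodes.* We apply Lemma 5 at query time.

*The subtree of $u$ has more than $s$ nodes.* Consider the maximal subtrees of $T_1$ with at most $2k$ nodes. They are disjoint, so at most $b$ of them have more than $s$ nodes, and $u$ lies in one of these, say $U$. All useful partners of nodes in $U$ lie in one subforest $T_2[l,r]$ with $r-l=O(k)$, determined by the position of $U$. We apply Lemma 5 to each $U$ and its subforest in advance. This takes $O(bk^3\log n)$ time in total.

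*The subtree of $u$ has at most $s$ nodes, and that of $u'$ has more.* If the pair is useful, then $|T_2(u')|\le s+k\le2k$. So $u'$ lies in a maximal subtree $V$ of $T_2$ with at most $2k$ nodes, and $|V|>s$.

There are at most $b+k$ such subtrees $V$. To see this, fix an optimal mapping between $T_1$ and $T_2$. At most $k$ of the subtrees contain an unmapped node. The others are mapped into disjoint subtrees of $T_1$, each with more than $s$ nodes.

For each $V$, take the maximal subtrees $U$ of $T_1$ with at most $s$ nodes that come within $2k$ positions of $V$. Their total size is $O(k)$. Applying Lemma 5 with $F=V$ and $G=U$ to all of them takes $O(k\sum_U|U|^2\log n)=O(sk^2\log n)$ time. The total over all $V$ is $O(bsk^3\log n)$.

In the last two cases we return the stored value if there is one, and $\infty$ otherwise. ∎

The core of the algorithm is the following lemma. Its running time does not depend on the length of the path.

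**Lemma 8 (Path lemma).** *Let $\pi$ be a heavy path of $T_1$ that contains a huge node. Suppose that every node below the top of $\pi$, other than the huge nodes of $\pi$, has an estimate running in time $Q$. Then in $O(k^3(Q+\log n))$ time we can build estimates, running in $O(\log n)$ time, for all huge nodes of $\pi$.*

Sections 4.2–4.4 set up the algorithm for Lemma 8, and Section 4.5 proves it correct.

### 4.2 Cuts

Fix a tree $T$ and a gap $g$ with $0<g<2|T|$. A node $u$ is *left* if $c(u)\le g$, *right* if $o(u)>g$, and *middle* otherwise. The middle nodes form a path $m_1,\dots,m_h$, listed from bottom to top. Let $X_j$ and $Y_j$ be the numbers of left and right descendants of $m_j$. Put $X_{h+1}=X_h$ and $Y_{h+1}=Y_h$.

Walk leftwards from $g$ and list each node when one of its parentheses is first met. We call this list the *left order*. It contains the left and middle nodes, and exactly $X_j$ left nodes precede $m_j$ in it. The *right order* is defined symmetrically.

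**Definition 9 (Cuts).** A *cut* is the union of a prefix of the left order and a prefix of the right order. It is *left-led* if its left and middle nodes form a prefix of the left order. It is *right-led* if its right and middle nodes form a prefix of the right order.

Every cut is left-led or right-led, according to which of its two prefixes has more middle nodes. A cut $\sigma$ consists of the first $x$ left nodes, the first $y$ right nodes, and $m_1,\dots,m_z$. We write $\sigma=(x,y,z)$, and note that
$$x\le X_{z+1},\qquad y\le Y_{z+1}.\tag{1}$$

Let $\mathrm{In}(\sigma)$ be the forest induced by $\sigma$. Let $\mathrm{Out}(\sigma)$ be the context obtained from $T$ by inserting a hole at $g$ and deleting the nodes of $\sigma$.

The left neighbor in $\mathrm{Out}(\sigma)$ is the first node of the left order that is missing from $\sigma$. If $x<X_{z+1}$, it is the next left node, and its whole subtree lies outside $\sigma$. Otherwise it is $m_{z+1}$, if that node exists. Adding the left neighbor to $\sigma$ gives another cut, and we call this a *left step*. *Right steps* are symmetric.

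**Lemma 10.** *Let $\sigma=(x,y,z)$ and $\bar\sigma=(\bar x,\bar y,\bar z)$ be left-led cuts with $p=(\bar x+\bar z)-(x+z)\ge0$ and $q=\bar y-y\ge0$. Then $p$ left steps followed by $q$ right steps turn $\sigma$ into $\bar\sigma$.*

*Proof.* The left and middle nodes of $\sigma$ form the prefix of length $x+z$ of the left order, and each left step extends this prefix by one. After $p$ steps we reach $(\bar x,y,\bar z)$. Since $\bar y\le Y_{\bar z+1}$ by (1), each of the next $q$ right steps adds a right node. ∎

Call a node of a cut *complete* if its whole subtree belongs to the cut. The next lemma says that complete nodes behave as if they were inside the hole.

**Lemma 11.** *Let $u$ be a complete node of $\sigma$, and let $w\notin\sigma$. If $w$ is left, right or middle, then $w$ is respectively to the left of $u$, to the right of $u$, or an ancestor of $u$.*

*Proof.* A middle node outside $\sigma$ is an ancestor of every node of $\sigma$, by (1). If $w$ is left, then every node of $\sigma$ closes after $w$ does. So $u$ is an ancestor of $w$ or lies to its right, and completeness excludes the former. The case of a right node is symmetric. ∎

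### 4.3 DP state transition graph

Let $v_0$ be the lowest huge node of $\pi$. Since $\pi$ is heavy, no child of $v_0$ is huge. Let $P$ consist of the fewest leftmost trees of $T_1^\circ(v_0)$ that together have at least $2k$ nodes. Its size $t_0$ satisfies $2k\le t_0<4k$.

We take cuts of $T_1$ at the gap $g=o(v_0)$, so that $P=T_1[g,g+2t_0]$. We take cuts of $T_2$ at the gap $g'=g+2k$. This gap is admissible, because $g'\le g+2t_0-2k<2|T_1|-2k\le 2|T_2|$.

In $T_1$ we use only one chain of cuts $\sigma_0=\emptyset,\sigma_1,\sigma_2,\dots$. The successor of $(x,y,z)$ is defined as follows.

- If $x<X_{z+1}$, add the next left node.
- Otherwise, if $y<Y_{z+1}$, add the next right node.
- Otherwise, add $m_{z+1}$.

Every cut in the chain is both left-led and right-led. We have $\mathrm{In}(\sigma_{t_0})=P$. For each huge $v\in\pi$, we have $\mathrm{In}(\sigma_{t(v)})=T_1^\circ(v)$, where $t(v)=|T_1^\circ(v)|$. We stop the chain at $t(v)$ for the top node $v$ of $\pi$.

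A *state* is a pair $Z=(\sigma_t,\tau)$, where $\tau$ is any cut of $T_2$. Its *time* is $t$. Its *offset* is the vector $\Delta(Z)=\tau-\sigma_t\in\mathbb Z^3$.

**Start states.** Consider all gaps $l,r$ of $T_2$ with
$$|l-g|\le2k,\qquad |r-(g+2t_0)|\le 2k.\tag{2}$$
These satisfy $l\le g'\le r$, so the nodes with at least one parenthesis between $l$ and $r$ form a cut $\tau$. We create the start state $(\sigma_{t_0},\tau)$. Its cost is $\mathsf{ed}(P,T_2[l,r])$ plus the number of nodes with exactly one parenthesis between $l$ and $r$. There are $O(k^2)$ start states, and one application of Lemma 5 gives all their costs in $O(k^3\log n)$ time.

**Transitions.** Let $(\sigma_t,\tau)$ be a state before the end of the chain, and let $u$ be the node that the chain adds next.

- **Type 1 (Deletion in $T_1$).** Add $u$ to $\sigma_t$, at cost $1$.
- **Type 2 (Deletion in $T_2$).** Apply a left step or a right step to $\tau$, at cost $1$.
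- **Type 3 (Subtree match).** Suppose that $u$ is a left node, and that the left neighbor $u'$ in $\mathrm{Out}(\tau)$ is a left node. Add $T_1(u)$ to $\sigma_t$ and $T_2(u')$ to $\tau$. The cost is $0$ if the two subtrees are identical, and $\delta(u,u')+\tilde d(u,u')$ otherwise. There is a symmetric transition for right nodes.
- **Type 4 (Parent match).** Suppose that $u$ is a middle node, and that both neighbors in $\mathrm{Out}(\tau)$ are the same middle node $u'$. Add $u$ to $\sigma_t$ and $u'$ to $\tau$, at cost $\delta(u,u')$.

The huge nodes of $\pi$ are middle nodes, so type 3 uses only the estimates assumed in Lemma 8. Every transition changes the offset by at most its cost, measured in the $\ell_1$ norm.

We say that a state is *reached at cost $c$* if some start state and some sequence of transitions lead to it with total cost $c$.

**Lemma 12.** *If $(\sigma,\tau)$ is reached at cost $c$, then there is a mapping between $\mathrm{In}(\sigma)$ and $\mathrm{In}(\tau)$ that has cost at most $c$ and maps only complete nodes.*

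*Proof.* For a start state, take an optimal mapping between $P$ and $T_2[l,r]$. Transitions of types 1 and 2 add one unmapped node. For type 3, add the pair $(u,u')$ and an optimal mapping between the forests below these nodes. For type 4, add $(u,u')$. In both cases the new pairs are consistent with the old ones by Lemma 11, and their nodes are complete in the new cuts. ∎

A transition of cost $0$ is called *free*. Each state has at most one. To *slide* a state is to follow free transitions for as long as possible. Sliding preserves the offset.

**Lemma 13.** *A state can be slid in $O(\log n)$ time.*

*Proof.* The left nodes outside a cut form a prefix of the postorder, and they are consumed from its end. If the last identifiers of these prefixes agree in the two trees, then so do the identifiers of the entire last subtrees. Hence the longest common suffix of the two identifier sequences consists of whole identical subtrees.

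A maximal run of free left matches consumes this common suffix, truncated to the smaller of the values $X_{z+1}-x$ of the two cuts. So it takes one LCE query. Runs of right matches are handled in the same way using preorder.

We perform a left run, a right run and a free parent match, stopping as soon as no free transition applies. After a parent match, the two cuts are exactly $T_1(u)$ and $T_2(u')$.

Let $u_j,u'_j$ be the $j$-th ancestors of $u,u'$. Free transitions lead on to the subtrees of $u_j$ and $u'_j$ exactly when the chain reaches that far and the following two comparisons succeed:

- the string from $o(u_j)$ up to $o(u)$ equals the string from $o(u'_j)$ up to $o(u')$;
- the string from $c(u)$ up to $c(u_j)$ equals the string from $c(u')$ up to $c(u'_j)$.

We find the largest such $j$ by binary search, using level ancestor and LCE queries. By maximality, no further parent match is free, so one more left run and right run finish the slide. ∎

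### 4.4 Pruning DP states

**Definition 14 (Diagonals).** A state $Z=(\sigma,\tau)$ with offset $(\alpha,\beta,\zeta)$ has the two *keys*
$$\kappa_L(Z)=(\alpha+\zeta,\ \beta),\qquad \kappa_R(Z)=(\alpha,\ \beta+\zeta).$$
Its *family* $f$ is $L$ if $\tau$ is left-led, and $R$ otherwise. Its *diagonal* is $(f,\kappa_f(Z))$.

**Lemma 15.** *Let $(\sigma_t,\tau)$ and $(\sigma_{\bar t},\bar\tau)$ lie on the same diagonal, with $t\le\bar t$. Then a single sequence of left and right steps turns $\sigma_t$ into $\sigma_{\bar t}$ and also turns $\tau$ into $\bar\tau$.*

*Proof.* In family $L$ all four cuts are left-led. The numbers $p,q$ of Lemma 10 are nonnegative for $\sigma_t,\sigma_{\bar t}$, because the chain is increasing. They take the same values for $\tau,\bar\tau$, because the keys agree. Family $R$ is the mirror image. ∎

The algorithm keeps a list of *candidates* for each cost $c=0,\dots,k$, and discards anything of larger cost. Initially the candidates are the start states. For $c=0,\dots,k$ in turn, it does the following.

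1. Slide every candidate of cost $c$.
2. On each diagonal, keep one slid candidate of largest time. Call it a *leader* of cost $c$.
3. Apply every available transition to every leader of cost $c$, and insert the results as candidates.

A leader has no free transition, so step 3 creates only candidates of larger cost.

The offset of a start state has $\ell_1$ norm at most $16k$, so the offset of every candidate has norm at most $17k$. Thus $O(k^2)$ diagonals occur, and there are $O(k^3)$ leaders. Each leader has at most four transitions. By Lemma 13, the algorithm takes $O(k^3(Q+\log n))$ time.

### 4.5 Proof of Lemma 8

We first define the estimates. Let $v\in\pi$ be huge and let $v'\in T_2$. If $v'$ is not a middle node, we return $\infty$. Otherwise the nodes of $T_2^\circ(v')$ form a cut $\tau^*$ that is both left-led and right-led. Let $Z^*=(\sigma_{t(v)},\tau^*)$, and define
$$\tilde d(v,v')=\min\big(c+\|\kappa_f(Z)-\kappa_f(Z^*)\|_1\big).\tag{3}$$
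The minimum is over all leaders $Z$ of time at least $t(v)$, where $c$ and $f$ denote the cost and family of $Z$. Values above $k$ are replaced by $\infty$.

To evaluate (3), let $A(f,\kappa,e)$ be the largest time of a leader $Z$ in family $f$ whose cost $c$ satisfies $c+\|\kappa_f(Z)-\kappa\|_1\le e$. This entry is the maximum of

- the time of the leader of cost $e$ on the diagonal $(f,\kappa)$, if there is one, and
- the five entries $A(f,\kappa',e-1)$ with $\|\kappa'-\kappa\|_1\le1$.

Only keys of norm at most $18k$ and values $e\le k$ matter, so we can fill the table in $O(k^3)$ time. Binary search on $e$ then evaluates (3) in $O(\log n)$ time.

The next two lemmas show that (3) is an estimate.

**Lemma 16.** *We always have $\tilde d(v,v')\ge d(v,v')$.*

*Proof.* Let $Z=(\sigma,\tau)$ be a leader of cost $c$ and time at least $t(v)$. Assume its family is $L$. The other case is the mirror image, with postorder in place of preorder. By Lemma 12, $\mathsf{ed}(\mathrm{In}(\sigma),\mathrm{In}(\tau))\le c$.

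Let $p$ and $q$ be the amounts by which $x+z$ and $y$ are larger in $\sigma$ than in $\sigma_{t(v)}$. Both are nonnegative. Define $p',q'$ in the same way for $\tau$ and $\tau^*$, noting that these may be negative. Then
$$\|\kappa_L(Z)-\kappa_L(Z^*)\|_1=|p-p'|+|q-q'|.$$

In preorder, $\mathrm{In}(\sigma)$ consists of $p$ nodes, then $T_1^\circ(v)$, and then $q$ nodes. Write $a^+=\max(a,0)$. Since $\tau$ is left-led, it lacks exactly $(-p')^++(-q')^+$ nodes of $T_2^\circ(v')$. Add these nodes, at cost one each. In preorder, the resulting forest consists of $(p')^+$ nodes, then $T_2^\circ(v')$, and then $(q')^+$ nodes.

By Proposition 4, we can delete $\min(p,(p')^+)$ leading nodes and $\min(q,(q')^+)$ trailing nodes from both forests without increasing their distance. We delete the remaining extra nodes at cost one each. Since $|p-(p')^+|+(-p')^+=|p-p'|$, and similarly for $q$, we obtain
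$$d(v,v')\le c+|p-p'|+|q-q'|.\qquad∎$$

**Lemma 17.** *If $(v,v')$ is useful, then $\tilde d(v,v')\le d(v,v')$.*

*Proof.* Let $D=d(v,v')\le k$, and let $M$ be an optimal mapping between $T_1^\circ(v)$ and $T_2^\circ(v')$.

*Locating the image of $P$.* For a gap $i$ with $o(v)\le i<c(v)$, let $\varphi(i)$ be the gap just after the partner of the last parenthesis before $i$ that $M$ maps. If there is no such parenthesis, let $\varphi(i)=o(v')$. At most $2D$ parentheses are unmapped, so
$$|\varphi(i)-i|\le|o(v)-o(v')|+2D\le2k.$$
Hence $l=\varphi(g)$ and $r=\varphi(g+2t_0)$ satisfy (2). In particular $o(v')\le l\le g'\le r<c(v')$, so $v'$ is a middle node.

*A potential.* Let $\hat T$ be the tree obtained from $T_2$ by replacing $T_2^\circ(v')$ with $T_1^\circ(v)$, and take its cuts at the gap inherited from $g$. For $t\le t(v)$, the set $\sigma_t$ is also a cut of $\hat T$. For a state $Z=(\sigma_t,\tau)$ with $t\le t(v)$, define
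$$\Phi(Z)=\text{the distance between the contexts }\mathrm{Out}_{\hat T}(\sigma_t)\text{ and }\mathrm{Out}_{T_2}(\tau).$$

A mapping between these contexts pairs left nodes with left nodes, and likewise for right and middle nodes. Up to sign, the three differences between the numbers of such nodes are the coordinates of $\Delta(Z)-\Delta(Z^*)$. Therefore, for both families $f$,
$$\Phi(Z)\ \ge\ \|\Delta(Z)-\Delta(Z^*)\|_1\ \ge\ \|\kappa_f(Z)-\kappa_f(Z^*)\|_1.\tag{4}$$
Call a state reached at cost $c$ *tight* if its time is at most $t(v)$ and $c+\Phi(Z)\le D$.

*A tight candidate exists.* Take the start state $(\sigma_{t_0},\tau)$ given by $l$ and $r$. The mapped parentheses between $l$ and $r$ are exactly the partners of the mapped parentheses of $P$. So nodes with only one parenthesis between $l$ and $r$ are unmapped, and $M$ splits into two parts.

The first part maps $P$ to $T_2[l,r]$. The second part avoids both $P$ and $\tau$. Extend the second part by the identity outside $T_2^\circ(v')$ and by the pair of holes. Since $l\le g'\le r$, this gives a mapping between the two contexts. Adding up the costs shows that the start state is tight.

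*Pruning preserves tightness.* Choose a tight candidate $Z_0$ whose cost $c$ is as large as possible. Let $Z_1$ be the result of sliding it, and let $Z_2$ be the leader of cost $c$ on the diagonal of $Z_1$. If $f$ is the family of $Z_2$, then $\kappa_f(Z_2)=\kappa_f(Z_1)=\kappa_f(Z_0)$.

If the time of $Z_2$ is at least $t(v)$, then (3) and (4) give $\tilde d(v,v')\le c+\Phi(Z_0)\le D$, and we are done.

Suppose instead that the time of $Z_2$ is less than $t(v)$. A free transition applies the same steps to both cuts, and by Lemma 15 so does the passage from $Z_1$ to $Z_2$. In $T_1$ these steps add only nodes of $T_1^\circ(v)$, so they are also steps in $\hat T$. Proposition 4 now gives $\Phi(Z_2)\le\Phi(Z_0)$, so $Z_2$ is tight.

*Making progress.* Write $Z_2=(\sigma,\tau)$, and let $N$ be a mapping that attains $\Phi(Z_2)$. Let $u$ be the node that the chain adds next. We find a transition that lowers $\Phi$ by at least its cost. If $N$ leaves $u$ unmapped, type 1 does so. If $N$ leaves a neighbor in $\mathrm{Out}(\tau)$ unmapped, type 2 does so. Otherwise there are two cases.

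- **The node $u$ is middle.** Then $u$ is both the left and the right neighbor in its context. Its partner $u'$ is an ancestor of the hole, so both neighbors in $\mathrm{Out}(\tau)$ exist. They are mapped, and hence both equal $u'$, as in the proof of Proposition 4. Type 4 applies and lowers $\Phi$ by at least $\delta(u,u')$.

- **The node $u$ is left or right.** By symmetry, assume it is left. Then $u$ is the left neighbor in its context. Its partner $u'$ is a left node, and by the same argument it is the left neighbor in $\mathrm{Out}(\tau)$. Removing the two subtrees lowers $\Phi$ by at least $\delta(u,u')+d(u,u')$. This is the cost of the type 3 transition, provided that $(u,u')$ is useful.

  To see that it is, combine $N$ with the mapping that Lemma 12 gives for $Z_2$, and drop the holes. By Lemma 11, the result is a mapping between $\hat T$ and $T_2$. Its cost is at most $c+\Phi(Z_2)\le D$. In $\hat T$, the node $u$ opens at position $o(u)-o(v)+o(v')$. So Proposition 3 yields
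  $$|o(u)-o(u')|+2d(u,u')\ \le\ |o(v)-o(v')|+2D\ \le\ 2k.$$

In every case the new state has time at most $t(v)$, so it is tight. Its cost is at most $D\le k$, so it becomes a candidate. Its cost also exceeds $c$, because a leader has no free transition. This contradicts the choice of $Z_0$. ∎

This proves Lemma 8, and the main theorem follows.

*Proof of Theorem 1.* Perform the preprocessing of Section 3 and Lemma 7. Then apply Lemma 8 to each heavy path that contains a huge node, in order of decreasing depth of the top node. All required estimates are available when they are needed, with $Q=O(s^3\log n)$.

The lowest huge node of such a path has no huge child. Hence the subtrees of these lowest nodes are pairwise disjoint. Each has more than $2k\ge s$ nodes, so there are at most $b$ such paths. The total time is therefore $O((n+bs^3k^3)\log n)$.

Finally, the pair of roots is useful, so its estimate equals the edit distance of the input trees. ∎

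## 5 Open problems

The main question is still that of Akmal and Jin: is $\tilde O(n+k^3)$ time possible for all trees? Lemma 8 removes the dependence on the length of a heavy path, but it gives each path the full budget $k$. An optimal mapping spends only $k$ in total on disjoint branches. Removing the factor $b$ seems to require exploiting this without knowing where the cost is spent. The factor $s^3$ comes from comparing small subtrees from scratch, and it may be easier to reduce.

We also do not know whether the exponent $3$ is optimal for caterpillars. Strings can be encoded as caterpillars, so an exponent below $2$ would refute the Strong Exponential Time Hypothesis [3].

Finally, Proposition 4 relies on unit costs, and our cuts rely on a fixed root. It would be interesting to find comparable pruning rules for weighted or unrooted trees.
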